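\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb A} \nc{\BF}{\mathbb F} \nc{\BG}{\mathbb G}
\nc{\BQ}{\mathbb Q} \nc{\BZ}{\mathbb Z}
\nc{\sG}{\mathsf G} \nc{\sH}{\mathsf H} \nc{\sM}{\mathsf M}
\nc{\sF}{\mathsf F} \nc{\sK}{\mathsf K} \nc{\sfe}{\mathsf e}
\nc{\CE}{\mathcal E} \nc{\CN}{\mathcal N} \nc{\CO}{\mathcal O}
\nc{\CS}{\mathcal S} \nc{\CY}{\mathcal Y} \nc{\CZ}{\mathcal Z}
\nc{\fg}{\mathfrak g} \nc{\fh}{\mathfrak h} \nc{\fm}{\mathfrak m}
\nc{\LS}{\on{LS}} \nc{\Frob}{\on{Frob}} \nc{\Sym}{\on{Sym}}
\nc{\Spec}{\on{Spec}} \nc{\Ad}{\on{Ad}} \nc{\Aut}{\on{Aut}}
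\nc{\pt}{\on{pt}}

\begin{document}

\title[The excursion algebra and the semi-simple locus]
{On the excursion algebra and the geometrically semi-simple locus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gaitsgory, Lin and Reeves proved that the DG algebra of functions on the stack of arithmetic
local systems on a smooth variety over $\BF_q$ is unchanged by restriction to the geometrically
semi-simple locus. We give a short proof of this theorem. Their contraction of the category of
sheaves is replaced by one explicit automorphism of the points of that locus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{GaLiRe}, D.~Gaitsgory, K.~Lin and W.~Reeves showed that the \emph{excursion algebra} of a
smooth variety over $\BF_q$ can be computed on a smooth and explicit substack of the stack of
arithmetic local systems. The other main results of their paper are derived from this theorem.
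We give a new proof of it, which consists of three observations:

\begin{enumerate}
\item Each point of the substack has an automorphism, given by a formula, that expands all
normal directions. So the positive symmetric powers of the conormal complex have no cohomology.

\item Every arithmetic local system degenerates to a point of the substack.

\item By the Artin--Rees lemma, (1) and (2) imply the theorem.
\end{enumerate}

\ssec{The theorem}

\sssec{}

Let $X_0$ be a smooth, geometrically connected variety over $\BF_q$, and put
$X:=X_0\otimes\overline\BF_q$. Fix a prime $\ell\nmid q$ and a reductive group $\sG$ over
$\sfe:=\overline\BQ_\ell$. Let $\LS^{\on{restr}}_\sG(X)$ be the derived prestack of $\sG$-local
systems with restricted variation, defined in \cite[Sect.~1.4]{AGKRRV}. Its semi-simple locus is
the closed substack
$$\LS^{\on{restr},0}_\sG(X)=\bigsqcup_\sigma\, \pt/\Aut(\sigma),$$
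where $\sigma$ runs through the isomorphism classes of semi-simple $\sG$-local systems on $X$.

The geometric Frobenius acts on both. Taking derived fixed points gives
$$\LS^{\on{arithm}}_\sG(X):=(\LS^{\on{restr}}_\sG(X))^{\Frob},\qquad
\LS^{\on{arithm},0}_\sG(X):=(\LS^{\on{restr},0}_\sG(X))^{\Frob}.$$
The excursion algebra is $\on{Exc}(X,\sG):=\Gamma(\LS^{\on{arithm}}_\sG(X),\CO)$.
The following is \cite[Theorem 3.7.2]{GaLiRe}.

\begin{thm} \label{t:main}
The restriction map
$$\Gamma(\LS^{\on{arithm}}_\sG(X),\CO)\to \Gamma(\LS^{\on{arithm},0}_\sG(X),\CO)$$
is an isomorphism of commutative DG algebras.
\end{thm}

There is no condition on the dimension of $X$, on its properness, or on ramification.

\ssec{The automorphism}

\sssec{}

The idea is already visible when $\sigma$ is trivial. The corresponding part of
$\LS^{\on{arithm},0}_\sG(X)$ is $\sG/\Ad(\sG)$. The normal directions at a point $f\in\sG$ are the
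kernels and cokernels of
$$1-\Frob\otimes\Ad(f)\quad\text{on}\quad H^i(X,\sfe)\otimes\fg,\qquad i\geq 1.$$
Now $f^{-1}$ is an automorphism of the point $f$, and on these kernels and cokernels it acts as
$\Frob\otimes 1$. By Deligne's theorem, its eigenvalues there have absolute value $>1$.
But a global section of a sheaf on a stack is fixed by all automorphisms of all points.
This forces the vanishing in (1).

\sssec{}

For general $\sigma$, the points of the locus are the Weil structures $f$ on $\sigma$.
The automorphism is
$$u(f)=m\cdot f^{-N},$$
where $m$ is a fixed Weil structure of weight $0$ over an extension $\BF_{q^N}$.

\ssec{Relation to earlier work}

\sssec{}

The proof in \cite{GaLiRe} first describes actions of the monoid $\BA^1$ on DG categories in terms
of filtrations. It then de-equivariantizes the category of mixed Weil sheaves with respect to a
pro-algebraic completion of $\BZ$, and turns the weight filtration on perverse sheaves into an
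$\BA^1$-action. This action is transported to the stack of local systems, which it contracts onto
the semi-simple locus. The same proof is invoked for \cite[Theorem 1.2.9]{GaLaRa}, and we know of
no other.

We use none of these constructions, nor the algebraicity of $\LS^{\on{arithm}}_\sG(X)$ from
\cite[Theorem 24.1.4]{AGKRRV}. As in \cite{GaLiRe}, the deep inputs are the purity theorems of
Deligne and L.~Lafforgue. We apply them to one lisse sheaf for each $\sigma$.
We do not recover the contraction itself, which carries more information than Theorem~\ref{t:main}.

\sssec{}

The principle of playing weights against the Frobenius-invariance of functions is due to
\cite{GaLiRe}, as is the description \eqref{e:S} of the locus. Weights were applied to tangent
complexes at Weil local systems in \cite[Sects.~24--25]{AGKRRV}, and a deformation to the normal
cone is used for a different computation in \cite[Sect.~0.5.4]{GaLaRa}.

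The element $m$ is a variant of the central element in \cite[1.3.10--1.3.12]{De1}. Killing invariant
sections by positivity on a conormal bundle is the method of \cite{Te}. The use of Krull's theorem
in Sect.~\ref{s:inv} follows \cite[Sect.~3.1]{AHR}; see \cite{HLP} for derived results of this kind.
Observation (2) is the usual semi-simplification. What is new here is the automorphism $u$, and the
resulting reduction of the theorem to a computation of tangent spaces.

\ssec{Structure of the paper}

Sect.~\ref{s:rec} lists the results that we quote and sets up notation.
Observation (1) is proved in Sect.~\ref{s:conormal}. Sect.~\ref{s:inv} contains the commutative
algebra needed for (3). In Sect.~\ref{s:proof} we prove (2) and deduce the theorem.

\ssec{Conventions and notation}

Geometry over $\sfe$ is derived: this applies to fiber products, zero loci, fibers of sheaves and
global sections. Reductive groups are allowed to be disconnected. Absolute values of algebraic
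numbers are taken in a fixed complex embedding.

Choose a geometric base point of $X$, and let $\Pi$ be the fundamental group of $X$. The Weil group
of $X_0$ is $W=\Pi\rtimes\phi^\BZ$, where $\phi$ lifts the geometric Frobenius. The $\sfe$-points of
$\LS^{\on{restr}}_\sG(X)$ and of $\LS^{\on{arithm}}_\sG(X)$ are the continuous homomorphisms to
$\sG(\sfe)$ from $\Pi$ and from $W$, respectively, up to conjugation. A homomorphism is
\emph{semi-simple} if the Zariski closure of its image is reductive.

\section{Recollections} \label{s:rec}

In this section we state the outside results on local systems that enter the proof, and we reduce
Theorem~\ref{t:main} to a statement about one connected component.

\ssec{The stack of local systems}

The next three facts come from \cite{AGKRRV}. They hold over any algebraically closed ground field
and do not involve Frobenius. Let $\CZ$ be a connected component of $\LS^{\on{restr}}_\sG(X)$.

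\begin{itemize}
\item[(G1)] Up to isomorphism, $\CZ$ contains exactly one semi-simple local system $\sigma$.
The group $\Aut(\sigma)$ is reductive, and $\pt/\Aut(\sigma)\to\CZ$ is a closed embedding
\cite[Sects.~3.5--3.7]{AGKRRV}.

\item[(G2)] $\CZ$ is the quotient by $\sG$ of a formal affine scheme, locally almost of finite type,
which classifies local systems trivialized at the base point. In particular, the diagonal of $\CZ$ is
affine. There are functions $t_1,\dots,t_r$ on $\CZ$ such that $\CZ=\on{colim}_k\CZ_k$, where
$$\CZ_k:=\{t_1^k=\dots=t_r^k=0\},$$
and each $\CZ_k$ is the quotient by $\sG$ of an affine scheme almost of finite type
\cite[Theorems 1.4.5 and 5.4.2]{AGKRRV}.\footnote{The second theorem says that $\CZ$ is a relative
algebraic stack over its coarse moduli space, and that the latter is a formal affine scheme.
The $t_i$ are pulled back from a presentation of this formal affine scheme.}

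\item[(G3)] $\CZ$ admits a cotangent complex. Its tangent complex at $\sigma$ is
$\Gamma(X,\fg_\sigma)[1]$, functorially in $(X,\sigma)$, where $\fg_\sigma$ is the adjoint local
system \cite[Sect.~2.2]{AGKRRV}.
\end{itemize}

\ssec{Weights}

Let $\CE$ be a lisse Weil sheaf on $X_0$.

\begin{itemize}
\item[(W1)] If the geometric monodromy group of $\CE$ is reductive, then its neutral component is
semi-simple (Grothendieck; see \cite[Th\'eor\`eme 1.3.8]{De1}).

\item[(W2)] If $\CE$ is irreducible and $\det(\CE)$ has finite order, then $\CE$ is pure of weight $0$
(\cite[Th\'eor\`eme VII.6, Proposition VII.7]{Laf}, completed by \cite[1.5--1.9]{De2}; such an $\CE$
is \'etale by \cite[1.3.14]{De1}).

\item[(W3)] If $\CE$ is pure of weight $0$, then the eigenvalues of Frobenius on $H^i(X,\CE)$ are
algebraic numbers of absolute value $\geq q^{i/2}$ \cite[Corollaire 3.3.5]{De1}.
\end{itemize}

\ssec{Fixing a component}

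\sssec{}

A component that is not preserved by Frobenius contains no fixed points. So we fix a component $\CZ$
that is preserved, and let $\sigma:\Pi\to\sG(\sfe)$ be its semi-simple point. Let $\sM$ be the Zariski
closure of $\sigma(\Pi)$, and let $\sH=\Aut(\sigma)$ be its centralizer. Put
$$\CY:=\CZ^{\Frob},\qquad \CS:=(\pt/\sH)^{\Frob}.$$
It suffices to prove that
\begin{equation} \label{e:goal}
\Gamma(\CY,\CO)\to\Gamma(\CS,\CO)
\end{equation}
is an isomorphism.

\sssec{}

For $n\in\BZ$, put
$$\sF_n:=\{g\in\sG \mid g\,\sigma(\gamma)\,g^{-1}=\sigma(\phi^n\gamma\phi^{-n})
\text{ for all }\gamma\in\Pi\}.$$
Then $\sF_0=\sH$ and $\sF_a\cdot\sF_b\subset\sF_{a+b}$. The variety $\sF:=\sF_1$ is non-empty by the
uniqueness in (G1). Hence each $\sF_n$ is a coset of $\sH$ in the normalizer $N_\sG(\sM)$.

A point of $\CS$ is an isomorphism between $\sigma$ and its Frobenius translate, so
\begin{equation} \label{e:S}
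\CS\simeq\sF/\Ad(\sH).
\end{equation}
There is no derived structure here, since the diagonal of $\pt/\sH$ is smooth.

\sssec{} \label{sss:closed}

The map $\CY\to\CZ$ is a base change of the diagonal of $\CZ$, so it is affine. The map $\CS\to\CZ$ is
also affine. On classical test schemes $\pt/\sH\to\CZ$ is a monomorphism, and therefore $\CS$ agrees
with $\CY\times_\CZ\pt/\sH$ on them. Thus $\CS\to\CY$ is a closed embedding.

All the prestacks involved are locally almost of finite type. Hence the conormal complex
$$\CN^\vee:=\mathbb L_{\CS/\CY}[-1]$$
is connective and has coherent cohomology sheaves.

\section{The conormal complex} \label{s:conormal}

This section contains all the arithmetic in the proof.

\ssec{Statement}

\begin{prop} \label{p:vanish}
For every $n\geq1$, we have $\Gamma(\CS,\Sym^n(\CN^\vee))=0$.
\end{prop}

\ssec{A Weil structure of weight zero}

\sssec{}

An element $g\in\sF_n$ identifies $\sigma$ with its translate by the $n$-th power of Frobenius. By
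transport of structure it gives an operator $\Phi_n(g)$ on each $H^i(X,\fg_\sigma)$, and
$$\Phi_a(g)\,\Phi_b(g')=\Phi_{a+b}(gg').$$
The operators $\Phi_0(h)$ give the usual action of $\sH=\Aut(\sigma)$. For $n\geq1$, the assignment
$\phi^n\mapsto g$ extends $\sigma$ to the Weil group of $X_0\otimes\BF_{q^n}$, and $\Phi_n(g)$ is the
geometric Frobenius of this Weil structure.

\begin{lem} \label{l:m}
There exist $N\geq1$ and $m\in\sM\cap\sF_N$ such that:

\smallskip
\noindent{\em(a)} $m$ commutes with all elements of $\sH$ and of $\sF$;

\smallskip
\noindent{\em(b)} for $i\geq1$, the eigenvalues of $\Phi_N(m)$ on $H^i(X,\fg_\sigma)$ have absolute
value $>1$.
\end{lem}

\begin{proof}
Since $\sF\neq\emptyset$, the homomorphism $\sigma$ extends to $W$. By (W1), applied to a faithful
representation of $\sG$, the group $\sM^\circ$ is semi-simple. So the center of $\sM$ is finite, say of
order $b$, and every character of $\sM$ has finite order.

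The Lie algebra of $N_\sG(\sM)$ maps to $(\fg/\fm)^\sM$. By complete reducibility, it is therefore
contained in $\fm+\fg^\sM=\fm+\fh$. Hence $\sM\cdot\sH$ has finite index in $N_\sG(\sM)$.

Pick $g\in\sF$. For some $a\geq1$ we have $g^a\in\sM\cdot\sH$, so there exists $m_1\in\sM\cap\sF_a$.
The element $gm_1g^{-1}$ also lies in $\sM\cap\sF_a$. Hence it equals $zm_1$, where $z$ belongs to
$\sM\cap\sH$, the center of $\sM$. Put $m:=m_1^b$ and $N:=ab$. Then $gmg^{-1}=z^bm_1^b=m$. As $m\in\sM$
commutes with $\sH$, and $\sF=\sH\cdot g$, this proves (a).

The Weil structure $\phi^N\mapsto m$ takes values in $\sM$ and has dense image there. Decomposing $\fg$
into irreducible representations of $\sM$, we write $\fg_\sigma$ as a sum of irreducible Weil sheaves on
$X_0\otimes\BF_{q^N}$. Their determinants come from characters of $\sM$, so they have finite order.
Now (b) follows from (W2) and (W3).
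\end{proof}

\sssec{}

Consider the morphism
$$u:\sF\to\sH,\qquad u(f):=m\cdot f^{-N}.$$
By Lemma~\ref{l:m}(a), the element $u(f)$ commutes with $f$, and $u(hfh^{-1})=h\,u(f)\,h^{-1}$ for
$h\in\sH$. In view of \eqref{e:S}, this says that $u$ is an automorphism of the identity map of $\CS$.

\ssec{Proof of Proposition~\ref{p:vanish}}

\sssec{Step 1}

Let $f\in\sF(\sfe)$. We claim that the eigenvalues of $u(f)$ on the cohomology of the fiber
$\CN^\vee_f$ have absolute value $<1$.

This fiber is dual to $\CN_f:=\on{cofib}(T_f\CS\to T_f\CY)$. By (G3),
$$V:=\on{cofib}\bigl(T_\sigma(\pt/\sH)\to T_\sigma\CZ\bigr)\simeq
\bigl(\tau^{\geq1}\Gamma(X,\fg_\sigma)\bigr)[1],$$
because $\fh=H^0(X,\fg_\sigma)$. Tangent complexes commute with fiber products, hence with taking fixed
points. So
$$\CN_f\simeq\on{fib}\bigl(1-\Phi_1(f):V\to V\bigr),$$
compatibly with the automorphisms of the point $f$. Thus each cohomology group of $\CN_f$ is an extension
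of a kernel by a cokernel of $1-\Phi_1(f)$, both taken on groups $H^i(X,\fg_\sigma)$ with $i\geq1$.

On these kernels and cokernels $\Phi_1(f)$ is the identity. Therefore
$$\Phi_0(u(f))=\Phi_N(m)\,\Phi_1(f)^{-N}$$
acts on them as $\Phi_N(m)$. The claim follows from Lemma~\ref{l:m}(b) by duality.

\sssec{Step 2}

Being an automorphism of the identity of $\CS$, the element $u$ induces an automorphism $u_\CE$ of every
$\CE\in\on{QCoh}(\CS)$. It is functorial in $\CE$, it acts on the fiber $\CE_f$ by $u(f)$, and it is the
identity for $\CE=\CO_\CS$. Functoriality for maps $\CO_\CS[-j]\to\CE$ shows that $1-u_\CE$ acts by zero
on $H^j(\CS,\CE)$.

Take $\CE=\Sym^n(\CN^\vee)$ with $n\geq1$. Each eigenvalue of $u(f)$ on the cohomology of $\CE_f$ is a
product of $n$ eigenvalues from Step~1, so it is not $1$. Hence the cone of $1-u_\CE$ has zero fiber at
every $\sfe$-point. This cone is bounded above and has coherent cohomology, so it vanishes by Nakayama's
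lemma.

Thus $1-u_\CE$ is both zero and invertible on $H^j(\CS,\CE)$, for every $j$.
\qed[Proposition~\ref{p:vanish}]

\section{Invariant functions and the conormal complex} \label{s:inv}

This section is commutative algebra, and is independent of the previous ones. We use homological
grading in it. Recall that taking $\sG$-invariants is exact.

\ssec{Statement}

\begin{prop} \label{p:inv}
Let $A\to C$ be a $\sG$-equivariant map of connective commutative DG algebras, both almost of finite type
over $\sfe$, which is surjective on $H_0$. Assume that:

\smallskip
\noindent{\em(i)} every non-empty closed $\sG$-stable subset of $\Spec H_0(A)$ meets $\Spec H_0(C)$;

\smallskip
\noindent{\em(ii)} $\bigl(\Sym^n_C(\mathbb L_{C/A}[-1])\bigr)^\sG=0$ for all $n\geq1$.

\smallskip
\noindent Then $A^\sG\to C^\sG$ is an isomorphism.
\end{prop}

\ssec{Proof of Proposition~\ref{p:inv}}

\sssec{Step 1}

We first replace $A\to C$ by a convenient surjection. In characteristic $0$ we may work with strictly
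commutative DG algebras in representations of $\sG$. The usual construction of resolutions by adjoining
variables can be done equivariantly, because $\sG$ is reductive. So we may assume that:

\begin{itemize}
\item $A$ lies in degrees $\geq0$, the algebra $A_0$ is finitely generated, and each $A_j$ is a finite
$A_0$-module;

\item $C=A\otimes\Sym(E)$ as a graded $A$-algebra, where $E=\bigoplus_{j\geq1}E_j$ and each $E_j$ is a
finite-dimensional representation of $\sG$.
\end{itemize}

Let $E'$ be a copy of $E$ with degrees lowered by one, and write $v'$ for the copy of $v\in E$. Put
$$B:=A\otimes\Sym(E\oplus E'),\qquad dv=v',\quad dv'=0.$$
The map $A\to B$ is a quasi-isomorphism, and $B$ has the finiteness properties listed for $A$.
Extend $A\to C$ to a surjection of DG algebras
$$B\to C,\qquad v\mapsto v,\quad v'\mapsto d_Cv,$$
and let $J$ be its kernel. We have to show that $J^\sG$ is acyclic.

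\sssec{Step 2}

Forget the differentials for a moment. Then $C$ is a subalgebra of $B$. Moreover, $B$ is the free
graded-commutative $C$-algebra on the elements $v'-d_Cv$, and these elements generate $J$. Hence
$$J^n/J^{n+1}\simeq\Sym^n_C(J/J^2),$$
and the conormal sequence of semi-free DG modules over $C$
$$0\to J/J^2\to C\otimes_B\Omega_{B/A}\to\Omega_{C/A}\to0$$
is exact. Its middle term is $C\otimes(E\oplus E')$, which is acyclic. So $J/J^2$ represents
$\mathbb L_{C/A}[-1]$.

By (ii), the complex $(J^n/J^{n+1})^\sG$ is acyclic for all $n\geq1$. It follows that
\begin{equation} \label{e:Jn}
(J^n)^\sG\to J^\sG \quad\text{is a quasi-isomorphism for all } n\geq1.
\end{equation}

\sssec{Step 3}

Fix $j\geq0$, and put $I:=J_0\subset B_0$. Let $Z\subset J_j$ be the $B_0$-module of cycles, and let
$Q:=H_j(J)$. Both are finite over the Noetherian ring $B_0$.

A product of total degree $j$ has at most $j$ factors of positive degree, so
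$(J^n)_j\subset I^{n-j}B_j$ for $n\geq j$. By the Artin--Rees lemma, there is a constant $c$ such that
$$Z\cap(J^n)_j\subset I^{n-c}Z\qquad\text{for all } n\geq c.$$
Together with \eqref{e:Jn}, this gives
$$H_j(J^\sG)=Q^\sG\subset Q_\infty:=\bigcap_n I^nQ.$$

By Krull's intersection theorem, $IQ_\infty=Q_\infty$. Now $Q_\infty$ is a finite $\sG$-equivariant module
over $H_0(B)=H_0(A)$, and the ideal $I$ cuts out $\Spec H_0(C)$ in $\Spec H_0(A)$. So the support of
$Q_\infty$ is a closed $\sG$-stable subset that misses $\Spec H_0(C)$. It is empty by (i). Hence
$Q_\infty=0$ and $H_j(J^\sG)=0$.
\qed[Proposition~\ref{p:inv}]

\section{Proof of the theorem} \label{s:proof}

We now prove that \eqref{e:goal} is an isomorphism, by verifying the hypotheses of
Proposition~\ref{p:inv}.

\ssec{Passing to algebraic stacks}

\sssec{}

With $\CZ_k$ as in (G2), put
$$\CY_k:=\CY\times_\CZ\CZ_k,\qquad \CS_k:=\CS\times_\CZ\CZ_k.$$
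Then $\CY=\on{colim}_k\CY_k$ and $\CS=\on{colim}_k\CS_k$. So \eqref{e:goal} is the limit of the maps
$\Gamma(\CY_k,\CO)\to\Gamma(\CS_k,\CO)$, and it is enough to treat a fixed $k$.

By (G2) and Sect.~\ref{sss:closed}, we have
$$\CY_k=\Spec(A)/\sG,\qquad \CS_k=\Spec(C)/\sG,$$
where $A$ and $C$ are almost of finite type and $A\to C$ is surjective on $H_0$. The map in question is
$A^\sG\to C^\sG$.

\sssec{Condition (ii)}

The conormal complex of $\CS_k\to\CY_k$ is the pullback of $\CN^\vee$. Therefore the complex in (ii) is
the Koszul complex of $t_1^k,\dots,t_r^k$ acting on $\Gamma(\CS,\Sym^n(\CN^\vee))$. It vanishes by
Proposition~\ref{p:vanish}.

\sssec{Condition (i)}

The $\sfe$-points of $\Spec(A)$ are the continuous homomorphisms $\rho:W\to\sG(\sfe)$ such that
$\rho|_\Pi$ lies in $\CZ$. Such a point belongs to $\Spec(C)$ exactly when $\rho|_\Pi$ is semi-simple.
We must show that the closure of the orbit of any $\rho$ contains a point of this kind.

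Let $\sK$ be the Zariski closure of $\rho(W)$, and $U$ its unipotent radical. By the Borel--Tits theorem
\cite[Proposition 3.1]{BT}, there is a parabolic subgroup $P\subset\sG^\circ$, normalized by $\sK$, whose
unipotent radical contains $U$. Choose a cocharacter $\lambda$ that defines $P$.\footnote{If $\sG$ is
disconnected, let $L$ be the Levi subgroup of $P$ centralizing $\lambda$, and replace $\lambda$ by the sum
of its conjugates under the finite group $(N_\sG(P)\cap N_\sG(L))/L$. Then $N_\sG(P)$ is generated by the
unipotent radical of $P$ and by elements that centralize $\lambda$.}
The homomorphisms
$$c_s:=\Ad(\lambda(s)):\sK\to\sG,\qquad s\in\BG_m,$$
extend to an algebraic family over $\BA^1$, and $c_0$ is trivial on $U$.

The family $\rho_s:=c_s\circ\rho$ is an $\BA^1$-point of $\LS^{\on{arithm}}_\sG(X)$, trivialized at the
base point. It lies in $\CY$ because $\BA^1$ is connected. The functions $t_i$ are nilpotent on it, hence
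zero, so it lifts to $\Spec(A)$. Thus $\rho_0$ lies in the closure of the orbit of $\rho$.

The Zariski closure of $\rho_0(W)$ is a quotient of $\sK/U$, so it is reductive. The Zariski closure of
$\rho_0(\Pi)$ is normal in it, so it is reductive as well. Hence $\rho_0$ is a point of $\Spec(C)$.

\medskip

By Proposition~\ref{p:inv}, the map $A^\sG\to C^\sG$ is an isomorphism.
\qed[Theorem~\ref{t:main}]

\ssec{The shape of the excursion algebra}

We also recover \cite[Corollary 3.7.3]{GaLiRe}.

\begin{cor}
The algebra of global functions on each connected component of $\LS^{\on{arithm}}_\sG(X)$ is concentrated
in degree $0$, and is a normal domain.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main} and \eqref{e:S}, we have $\Gamma(\CY,\CO)\simeq\Gamma(\sF,\CO)^\sH$. Since $\sF$ is
a smooth affine variety and $\sH$ is reductive, this is a finite product of normal domains. Its factors
correspond to the connected components of $\CY$.
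\end{proof}

\begin{thebibliography}{AGKRRV}

\bibitem[AGKRRV]{AGKRRV}
D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky,
\emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent
singular support}, arXiv:2010.01906.

\bibitem[AHR]{AHR}
J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks},
Ann. of Math. \textbf{191} (2020), 675--738; arXiv:1504.06467.

\bibitem[BT]{BT}
A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs.~I},
Invent. Math. \textbf{12} (1971), 95--104.

\bibitem[De1]{De1}
P.~Deligne, \emph{La conjecture de Weil.~II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[De2]{De2}
P.~Deligne, \emph{Finitude de l'extension de $\BQ$ engendr\'ee par des traces de Frobenius, en
caract\'eristique finie}, Mosc. Math. J. \textbf{12} (2012), 497--514.

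\bibitem[GaLaRa]{GaLaRa}
D.~Gaitsgory, V.~Lafforgue and S.~Raskin, \emph{The unramified Arthur-Ramanujan conjecture},
arXiv:2612.29494.

\bibitem[GaLiRe]{GaLiRe}
D.~Gaitsgory, K.~Lin and W.~Reeves, \emph{On the excursion algebra}, arXiv:2602.11343.

\bibitem[HLP]{HLP}
D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of properness},
arXiv:1402.3204.

\bibitem[Laf]{Laf}
L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands},
Invent. Math. \textbf{147} (2002), 1--241.

\bibitem[Te]{Te}
C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\end{thebibliography}

\end{document}
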